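\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notations}[equation]{Notations}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fS}{\mathfrak S}
\newcommand{\eps}{\epsilon}
\newcommand{\vide}{\varnothing}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
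\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ima}{Im}

\title{Quivers with loops and crystals, without the grand loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bozec proved that the seminilpotent varieties of an arbitrary quiver are
Lagrangian, and that their irreducible components form the crystal
$\mathcal B(\infty)$ of the associated generalized quantum group. We give a
direct proof. A single induction, comparing left and right Kashiwara operators,
constructs $\mathcal B(\infty)$ and matches it with the components. It needs no
grand loop argument, no tensor product of crystals and no perverse sheaves.
Adding one vertex to the quiver gives the same result for the crystals
$\mathcal B(\lambda)$ and Nakajima varieties.
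\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

To a quiver without loops, Lusztig~\cite{L1} attached Lagrangian varieties
$\Lambda(\nu)$ of nilpotent modules over the preprojective algebra. Kashiwara
and Saito~\cite{KS} identified their irreducible components with the crystal
$\mathcal B(\infty)$ of~\cite{K}. This led to the semicanonical basis~\cite{L3},
and to Saito's realization of $\mathcal B(\lambda)$ by Nakajima
varieties~\cite{S}.

Bozec~\cite{B2} extended the picture to all quivers. His main theorem says that
the varieties $\Lambda(\nu)$ of \emph{seminilpotent} modules are Lagrangian, and
that $\Irr\Lambda\simeq\mathcal B(\infty)$, where $\mathcal B(\infty)$ is now
the crystal of the generalized quantum group of~\cite{B1}. Its framed version is
$\Irr\mathfrak L(\lambda)\simeq\mathcal B(\lambda)$.

His proof has three stages. The algebraic crystals are first constructed by
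Kashiwara's grand loop argument, which is outlined in~\cite{B2} and written out,
for slightly modified operators, in~\cite{FHKK}. They are then characterized by
means of tensor products; see also~\cite{FKKT1}. Finally the characterizations
are checked on the components. The recent work~\cite{HJV} on symmetrizable types
also follows the strategy of~\cite{KS,S}. Perverse sheaves can replace the first
stage, at the price of the decomposition theorem~\cite{L2,B1}.

Here the first two stages disappear. For two vertices $i,j$, the left operators
at $i$ and the right operators at $j$ cut the set of components into explicit
\emph{two-sided strings}. The same strings occur in the quantum group. A
component $Z$ of nonzero dimension vector can be reached by a left operator and
by a right operator, and each way of reaching it provides, by induction, a
candidate for a basis vector. Every left candidate agrees modulo $q$ with every
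right candidate, because the two lie in a common string. Hence all candidates
agree, and Nakayama's lemma and the bilinear form show that they give a basis.

The first section contains the geometry, including the Lagrangian property
(Theorem~\ref{lagr}), which is proved for all quivers at once. The second reduces
Nakajima varieties to the first. The third proves the two isomorphisms, together
with the existence of the algebraic crystals (Theorems~\ref{main}
and~\ref{mainlambda}), and deduces the semicanonical basis. We use the
definitions of~\cite{B2} but none of its results. Its tensor product varieties
are not needed and are not discussed.

Several ingredients are borrowed. The geometric operators, the dimension bound
by counting equations, the example in~\ref{onevertex} and the use of disjoint
spectra in~\ref{geomstring} come from~\cite{B2}. Lemma~\ref{ext} is a form of a
formula of Crawley-Boevey~\cite{CB1}, and~\ref{torsion} is the usual fibration
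argument~\cite{L1,B2}, stated for torsion pairs as in~\cite{BKT}. The interplay
of the two crystal structures is due to~\cite{KS}. It was recast as a list of
local rules in~\cite{TW}, and used in~\cite{FLX} to compare the canonical and
semicanonical bases. Almost orthonormal bases go back to~\cite{K,L2}. The extra
vertex comes from~\cite{CB2}; for its algebraic counterpart see~\cite{Li,FL}.
What we have not found elsewhere is the induction~\ref{induction}, which builds
the crystal lattice itself from two-sided strings.

\section{Lusztig quiver varieties}

Let $Q=(I,\Omega)$ be a finite quiver with $\omega_i$ loops at the vertex $i$.
Call $i$ \emph{real} if $\omega_i=0$ and \emph{imaginary} otherwise. The
symmetric form on $\mathbb ZI$ is given by $(i,i)=2-2\omega_i$, while $-(i,j)$
is the number of arrows joining $i\neq j$. Let $H=\Omega\sqcup\bar\Omega$ be the
doubled set of arrows, with $\sg=1$ on $\Omega$ and $\sg=-1$ on $\bar\Omega$.

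For a graded complex vector space $V$ of dimension $\nu\in\NN I$, the group
$G=G_\nu=\prod GL(V_i)$ acts on
$\bar E_\nu=\bigoplus_{h\in H}\Hom(V_{s(h)},V_{t(h)})$. The symplectic form and
the moment map are
\[
\omega(M,M')=\sum_{h\in H}\sg(h)\Tr(M_hM'_{\bar h}),\qquad
\mu(M)=\sum_{h\in H}\sg(h)M_{\bar h}M_h.
\]
Put $D(\nu)=\frac12\dim\bar E_\nu$. Points of $\mu^{-1}(0)$ are called
\emph{modules}.

\begin{definition}\label{semi}
A flag of submodules $M=W_0\supseteq\dots\supseteq W_r=0$ is \emph{adapted} if
each $W_{k-1}/W_k$ is supported at one vertex $i_k$ and killed by the arrows of
$\Omega$. A module with an adapted flag is \emph{seminilpotent}. Such modules
form $\Lambda(\nu)\subseteq\bar E_\nu$.
\end{definition}

Seminilpotency passes to submodules, quotients and extensions. Given a sequence
of vertices $(i_k)$, define the \emph{canonical filtration} of $M$ as follows:
$R_0=M$, and $R_k$ is the submodule generated by the $(R_{k-1})_j$ for
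$j\neq i_k$ and the $M_hR_{k-1}$ for $h\in\Omega$. If $W$ is adapted with
vertices $(i_k)$, induction on $k$ gives
\begin{equation}\label{RW}
R_k\subseteq W_k .
\end{equation}
In particular $R$ is then adapted too.

\subsection{The Lagrangian property}

\begin{theorem}\label{lagr}
$\Lambda(\nu)$ is a closed Lagrangian subvariety of $\bar E_\nu$.
\end{theorem}

\begin{proof}
Fix a graded flag $W$ with steps at vertices $(i_k)$, and let $P\subseteq G$ be
its stabilizer. The conditions $M_hW_{k-1}\subseteq W_k$ and
$M_{\bar h}W_k\subseteq W_k$, for all $h\in\Omega$ and all $k$, define a
Lagrangian linear subspace $Y_W$. Put $X_W=Y_W\cap\mu^{-1}(0)$. Then
$\Lambda(\nu)$ is a finite union of images of proper maps
$G\times_PX_W\to\bar E_\nu$, so it is closed.

By generic smoothness, a tangent vector at a general point of $GX_W$ is a
translate of some $\xi M+u$, where $M\in X_W$, $\xi\in\operatorname{Lie}G$ and
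$u\in Y_W\cap\ker d\mu_M$. We have $\omega(u,u')=0$, and
\[
\omega(\xi M,\xi'M)=\pm\Tr(\mu(M)[\xi,\xi'])=0,\qquad
\omega(\xi M,u)=\pm\Tr(d\mu_M(u)\xi)=0.
\]
So $\Lambda(\nu)$ is isotropic.

The map $\mu$ sends $Y_W$ into the nilradical of $\operatorname{Lie}P$, whose
dimension is $\dim G/P$. Therefore
\begin{equation}\label{krull}
\text{every component of $X_W$ has dimension at least }D(\nu)-\dim G/P.
\end{equation}
Let $X_W^\circ\subseteq X_W$ be the locus where $W$ is the canonical filtration.
It is open, because it asks that for each $k$ certain vectors of $W_k$ generate
$W_k$. The maps $G\times_PX_W^\circ\to\Lambda(\nu)$ are injective, and their
images cover $\Lambda(\nu)$. So every point of $\Lambda(\nu)$ lies on an
irreducible subset of dimension at least $D(\nu)$.
\end{proof}

\begin{remark}
Definition~\ref{semi} is the notion used in~\cite{B2}; it is called strong
seminilpotency in~\cite{BSV}. If arbitrary graded steps are allowed, the same
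proof works, with the generators $(R_{k-1})_j$ omitted.
\end{remark}

\begin{lemma}\label{ext}
Let $N,T$ be modules of dimensions $\alpha,\beta$. The module structures on
$N\oplus T$ with submodule $N$ and quotient $T$ form a vector space
$\mathcal E(T,N)$ of dimension
\[
D(\alpha+\beta)-D(\alpha)-D(\beta)-\textstyle\sum_i\alpha_i\beta_i+\dim\Hom(N,T).
\]
These spaces form a vector bundle over the locus where $\Hom(N,T)=0$.
\end{lemma}

\begin{proof}
The off-diagonal blocks $\eta_h:T_{s(h)}\to N_{t(h)}$ must lie in the kernel of
\[
\phi(\eta)=\sum_{h\in H}\sg(h)(N_{\bar h}\eta_h+\eta_{\bar h}T_h)
\in\bigoplus_i\Hom(T_i,N_i).
\]
For a graded linear map $\xi:N\to T$ we have
$\Tr(\xi\phi(\eta))=\sum_h\sg(h)\Tr((\xi N_{\bar h}-T_{\bar h}\xi)\eta_h)$. So
the cokernel of $\phi$ is dual to $\Hom(N,T)$.
\end{proof}

\subsection{The case of one vertex}

Let $\cC_i$ be the monoid $\NN$ if $\omega_i=0$, the monoid of partitions under
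union if $\omega_i=1$, and the monoid of compositions under concatenation if
$\omega_i\geq2$. We write it multiplicatively, with unit $\vide$, and denote by
$|c|$ the size of $c$. For a composition $c$ of $l$, let
$\Lambda(c)\subseteq\Lambda(li)$ be the locus where the canonical filtration for
$(i,i,\dots)$ has steps $c_1,c_2,\dots$

\begin{proposition}\label{onevertex}
The components of $\Lambda(li)$ are the closures of the $\Lambda(c)$ for
$c\in\cC_i$, $|c|=l$. If $i$ is imaginary, with loops $h_1,\dots,h_g\in\Omega$,
then $M_{\bar h_1}$ is a cyclic endomorphism for generic $M$ in each component.
\end{proposition}

\begin{proof}
The real case is trivial. If $g=1$ then $R_k=\ima M_{h_1}^k$. So $\Lambda(c)$ is
the conormal bundle of a nilpotent orbit if $c$ is a partition, and is empty
otherwise. Adding distinct scalars to the Jordan blocks of $M_{h_1}$ gives a
cyclic $M_{\bar h_1}$.

Let $g\geq2$ and let $W$ have steps $c$. By~\eqref{krull} and
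Theorem~\ref{lagr}, it suffices to show that $X=X_W^\circ$ is irreducible and has
a point where $M_{\bar h_1}$ is cyclic. Put $T_k=W_{k-1}/W_k$. In a basis
compatible with $W$, take $M_{\bar h_1}=M_{\bar h_2}$ diagonal with distinct
entries. Take $M_{h_1}=-M_{h_2}$ with entries $1$ in the blocks
$T_k\to T_{k+1}$ and $0$ elsewhere, and let the other loops vanish. This is such
a point.

Put $G_c=\prod GL_{c_k}$ and $m=\sum_{k<k'}c_kc_{k'}$. The
bound~\eqref{krull} equals $g\dim G_c+(2g-1)m$. Passing to the graded module
defines a map $X\to(\operatorname{Lie}G_c)^g$, $M\mapsto T=(T_k)$. For $M\in X$,
a morphism $W_k\to T_k$ kills $W_{k+1}$, so
$\Hom(W_k,T_k)=\Hom(T_{k+1},T_k)$. Put
$\delta(T)=\sum_k\dim\Hom(T_{k+1},T_k)$.

A point of $X$ over $T$ is built from the bottom, by successive choices in open
subsets of the spaces $\mathcal E(T_k,W_k)$. By~\ref{ext}, the part of $X$ over
the open set $\{\delta=0\}$ is a tower of open subsets of vector bundles, hence
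irreducible if nonempty. Any fibre has dimension at most $(2g-1)m+\delta(T)$.
So the rest of $X$ has dimension at most $(2g-1)m+\dim\Xi$, where
\[
\Xi=\Big\{(T,\xi)\ \Big|\ 0\neq\xi\in\bigoplus_k\Hom(T_{k+1},T_k)\Big\}.
\]
View $\xi$ as a representation of a linear quiver. Such representations form
finitely many $G_c$-orbits $\mathcal O$, and the fibre of $\Xi$ over $\xi$ is
$\End(\xi)^g$. Hence
\[
\dim\Xi\leq\max_{\mathcal O\neq0}\big(\dim\mathcal O+g(\dim G_c-\dim\mathcal O)\big)<g\dim G_c .
\]
The rest of $X$ is thus too small to contain a component.
\end{proof}

\subsection{The general case}

Put $B(\nu)=\Irr\Lambda(\nu)$ and $B=\Irr\Lambda=\bigsqcup B(\nu)$. Write
$|Z|=\nu$ if $Z\in B(\nu)$. For $J\subseteq I$, let $\fI_JM$ be the submodule
generated by the $M_k$, $k\notin J$, and let $\fS_JM$ be the largest submodule
supported on $J$.

\begin{proposition}\label{torsion}
For generic $M$ in $Z\in B$, the pair $(N,T)=(\fI_JM,M/\fI_JM)$ is generic in a
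product of components $Z_1\times Z_2$, and $M$ is a generic extension. This
defines a bijection from $B$ onto the set of $(Z_1,Z_2)$ such that $\fI_JN=N$
generically on $Z_1$ and $Z_2$ is supported on $J$.

The same holds for $(N,T)=(\fS_JM,M/\fS_JM)$, the conditions now being that
$Z_1$ is supported on $J$ and $\fS_JT=0$ generically on $Z_2$.
\end{proposition}

\begin{proof}
In both cases the conditions on $(N,T)$ are open and imply $\Hom(N,T)=0$. They
also imply that $N=\fI_JM$, respectively $N=\fS_JM$, in every extension $M$. Let
$\mathcal E$ be the vector bundle of~\ref{ext} over this open part of
$Z_1\times Z_2$, and let $P$ be the stabilizer of the subspace $N$. Then
$G\times_P\mathcal E$ is irreducible and injects into $\Lambda(\nu)$, where
$\nu=|Z_1|+|Z_2|$. Its dimension is $D(\nu)$, by~\ref{lagr} and~\ref{ext}. These
finitely many images cover $\Lambda(\nu)$, and a generic point of one of them
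determines $(Z_1,Z_2)$. Their closures are therefore the components, each
occurring once.
\end{proof}

\begin{notations}
Take $J=\{i\}$. By~\ref{onevertex}, the first bijection sends $Z$ to a component
$\rho_iZ$ and an element $\eps_i(Z)\in\cC_i$. We write
$Z=\eps_i(Z)\cdot\rho_iZ$. The second one gives likewise
$Z=\rho_i^*Z\cdot\eps_i^*(Z)$. Let $I_\infty$ be the set of pairs $(i,l)$ with
$l\geq1$, and $l=1$ if $i$ is real. Define
\[
\tf_{i,l}(c\cdot Y)=(lc)\cdot Y,\qquad \tf^*_{i,l}(Y\cdot c)=Y\cdot(cl).
\]
Let $\te_{i,l}$ be the inverse of $\tf_{i,l}$ on its image, and $0$ elsewhere.
With the weight $-|Z|$, the maps $\eps_i,\te_\iota,\tf_\iota$ are the crystal
structure of~\cite{B2} on $B$. (The remaining maps $\phi_i$ are by definition
functions of the weight and of $\eps_i$.)
\end{notations}

The first and last nonzero steps of an adapted flag show that
\begin{equation}\label{descents}
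|Z|\neq0\ \Longrightarrow\ \eps_i(Z)\neq\vide\text{ for some $i$, and }
\eps_j^*(Z)\neq\vide\text{ for some $j$.}
\end{equation}

\subsection{Two-sided strings}

Fix $i,j\in I$, possibly equal, and let $B_{ij}$ be the set of $Y\in B$ with
$\eps_i(Y)=\vide$ and $\eps_j^*(Y)=\vide$. For every module $M$,
\[
\fI_iM/\fS_j(\fI_iM)=\fI_iM/(\fI_iM\cap\fS_jM)\simeq\fI_i(M/\fS_jM).
\]
Hence $\rho_j^*\rho_iZ=\rho_i\rho_j^*Z$. We call this element of $B_{ij}$ the
\emph{core} of $Z$. Given its core, $Z$ is determined by its \emph{left pair}
$(\eps_i(Z),\eps_j^*(\rho_iZ))$, and also by its \emph{right pair}
$(\eps_i(\rho_j^*Z),\eps_j^*(Z))$. The operators $\tf_{i,l}$ and $\tf^*_{j,l}$
preserve the core. The former acts on left pairs by $(c,d)\mapsto(lc,d)$, and the
latter on right pairs by $(c,d)\mapsto(c,dl)$.

\begin{notations}\label{cases}
Let $Y\in B_{ij}$ and $\gamma=|Y|$. We define a bijection
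$\sigma:\cP\to\cP^*$ between subsets of $\cC_i\times\cC_j$, depending only on
$i,j,\gamma$.
\begin{enumerate}
\item[(a)] If $i\neq j$, or if $i=j$ is imaginary and $\gamma_k>0$ for some
neighbour $k\neq i$ of $i$, then $\cP=\cP^*=\cC_i\times\cC_j$ and $\sigma$ is
the identity.
\item[(b)] If $i=j$ is imaginary and there is no such $k$, then
$\cP=\cC_i\times\{\vide\}$, $\cP^*=\{\vide\}\times\cC_i$ and
$\sigma(c,\vide)=(\vide,c)$.
\item[(c)] If $i=j$ is real, put $n=-(i,\gamma)$. Then
$\cP=\{(a,b)\mid b\leq n\}$, $\cP^*=\{(a,b)\mid a\leq n\}$ and
$\sigma(a,b)=(a-t,b+t)$, where $t=\max(0,a+b-n)$.
\end{enumerate}
\end{notations}

\begin{proposition}\label{geomstring}
The left pairs of the components with core $Y$ are exactly the elements of
$\cP$. The right pair is the image of the left pair under $\sigma$. Moreover
$\gamma_i=0$ in case \textup{(b)}, and $n\geq0$ in case \textup{(c)}.
\end{proposition}

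\begin{proof}
Let $M$ be generic in a component with core $Y$. Put $N=\fI_iM$ and $T=M/N$. We
first show that the left pair lies in $\cP$ and that $\sigma$ maps it to the
right pair.

(a) It suffices to prove $\fS_jM\subseteq N$, which is clear if $i\neq j$. Let
$i=j$, and choose $h:i\to k\neq i$ in $H$ with $N_k\neq0$. By~\ref{onevertex},
$T_{\bar h_1}$ is cyclic. Its spectrum is disjoint from that of $N_{\bar h_1}$,
because adding scalars to $T_{\bar h_1}$ preserves each component. Using a cyclic
vector of the transpose, choose $\eta_h:T\to N_k$ whose kernel contains no
nonzero $T_{\bar h_1}$-stable subspace. The spectra being disjoint, we can solve
\[
N_{\bar h_1}\eta_{h_1}-\eta_{h_1}T_{\bar h_1}=-\sg(h)N_{\bar h}\eta_h .
\]
With all other blocks zero, this defines $M'\in\mathcal E(T,N)$. As
$M'_{\bar h_1}$ is block diagonal with disjoint spectra, $\fS_iM'$ is the sum of
its intersections with $N$ and $T$. The latter vanishes by the choice of
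$\eta_h$. Thus $\dim\fS_iM'$ takes the least possible value $\dim\fS_iN$. By
semicontinuity $\fS_iM=\fS_iN$.

(b) Here $M=\fI_iM\oplus\fS_iM$ with $\fS_iM=M_i$, and the claims follow.

(c) Let $(a,b)$ be the left pair and $\tilde N=\bigoplus_{s(h)=i}N_{t(h)}$. The
arrows at $i$, with their signs, give a complex
$N_i\xrightarrow{\alpha}\tilde N\xrightarrow{\beta}N_i$. Here $\beta$ is onto and
$\dim\ker\alpha=b$. Since $|N|=\gamma+bi$,
\[
0\leq\dim(\ker\beta/\ima\alpha)=\dim\tilde N-2\dim N_i+b=n-b.
\]
An extension is an arbitrary map $\eta:T=\CC^a\to\ker\beta$, and $\fS_iM$ is the
kernel of $(\alpha,\eta):N_i\oplus T\to\tilde N$. For generic $\eta$ its
dimension is $b+t$. The two pairs have the same sum, so the right pair is
$\sigma(a,b)$.

Conversely, let $(c,d)\in\cP$. In each case $\sigma(\vide,d)=(\vide,d)$. This is
the right pair of $Y\cdot d$, hence also its left pair. So $c\cdot(Y\cdot d)$ is
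defined, and its left pair is $(c,d)$.
\end{proof}

\section{Nakajima quiver varieties}

Let $\lambda\in\NN^I$. Consider the pairs $(M,f)$ with $M\in\Lambda(\nu)$ and
$f=(f_i:M_i\to\CC^{\lambda_i})$ which are \emph{stable}, meaning that $\ker f$
contains no nonzero submodule. The variety $\mathfrak L(\nu,\lambda)$ is their
quotient by the free action of $G_\nu$. In~\cite{B2}, the crystal structure on
$\Irr\mathfrak L(\lambda)=\bigsqcup_\nu\Irr\mathfrak L(\nu,\lambda)$ is defined
as above, by restricting $(M,f)$ to $\fI_iM$ and recording the component of
$M/\fI_iM$. An operator takes the value $0$ when the required stable component
does not exist. The weight is $\lambda-\nu$, where $(i,\lambda)=\lambda_i$.

Let $\hat Q$ be $Q$ with a new real vertex $\infty$ and $\lambda_i$ arrows
$i\to\infty$. A hat will refer to $\hat Q$. Put
\[
\hat B^1=\bigsqcup_{\nu\in\NN I}\hat B(\nu+\infty),\qquad
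B^\lambda=\{Z\in\hat B^1\mid\eps_j^*(Z)=\vide\text{ for all }j\in I\}.
\]
We write $\ch$ for the generating series, in $\nu\in\NN I$, of the cardinalities
of a graded set or the dimensions of a graded space.

\begin{proposition}\label{framing}
The crystal $\Irr\mathfrak L(\lambda)$ is $B^\lambda$ with the operators
$\te_\iota,\tf_\iota$ \textup{(}$\iota\in I_\infty$\textup{)} of $\hat B$, any
value outside $B^\lambda$ being replaced by $0$. Moreover
$\ch\hat B^1=\ch B^\lambda\cdot\ch B$.
\end{proposition}

\begin{proof}
Let $\hat M\in\hat\Lambda(\nu+\infty)$. A nonzero seminilpotent module has a
nonzero submodule supported at one vertex. So $\fS_I\hat M=0$ if and only if
$\fS_j\hat M=0$ for all $j\in I$. In that case the line $\hat M_\infty$ must be a
submodule, so the arrows leaving $\infty$ vanish and $\hat M$ is a stable pair.
Conversely a stable pair is such a module $\hat M$. Thus the stable pairs form
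the open subset $\{\fS_I=0\}$ of $\hat\Lambda(\nu+\infty)$, compatibly with the
$\fI_i$. As $G_\nu$ is connected, the first claim follows. The second
is~\ref{torsion} for $\fS_I$.
\end{proof}

\section{Generalized crystals}

\subsection{The generalized quantum group}

We work over $\mathbb R(q)$, where $q$ is the $v^{-1}$ of~\cite{B2}; real
coefficients accommodate the square roots in the Kashiwara operators. Let $\A$
be the local ring at $q=0$, and $[a]=(q^a-q^{-a})/(q-q^{-1})$. In degrees,
$\iota=(i,l)$ stands for $li$.

Let $U=\bigoplus_{\nu\in\NN I}U[\nu]$ be the negative half of the quantum group
of~\cite{B1}, with its primitive generators $b_\iota\in U[\iota]$,
$\iota\in I_\infty$. Put $\theta_{i,l}=\sqrt l\,b_{i,l}$ if $\omega_i=1$, and
$\theta_\iota=b_\iota$ otherwise. We use only the following basic properties,
from~\cite[\S2]{B1}; see~\cite[Theorem~2.5]{FKKT2} for the relations in these
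generators.
\begin{enumerate}
\item There are linear operators $\partial_\iota,\partial^*_\iota$ on $U$ with
$\partial_\iota\theta_\kappa=\partial_\iota^*\theta_\kappa=\delta_{\iota\kappa}$
and
\begin{align*}
\partial_\iota(uw)&=\partial_\iota(u)w+q^{-(\iota,|u|)}u\,\partial_\iota(w),\\
\partial^*_\iota(uw)&=u\,\partial^*_\iota(w)+q^{-(\iota,|w|)}\partial^*_\iota(u)w.
\end{align*}
\item There is a symmetric bilinear form $\{-,-\}$ with $\{1,1\}=1$, for which
left and right multiplication by $\theta_\iota$ are adjoint to $\partial_\iota$
and $\partial_\iota^*$ respectively.
\item $\theta_\iota\theta_\kappa=\theta_\kappa\theta_\iota$ if
$(\iota,\kappa)=0$. If $i$ is real and $\kappa\neq i$, then
\[
\sum_{a+b=1-(i,\kappa)}(-1)^a\theta_i^{(a)}\theta_\kappa\theta_i^{(b)}=0,
\qquad\text{where }\theta_i^{(a)}=\theta_i^a/[a]!.
\]
\end{enumerate}
These properties are symmetric in left and right.

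\begin{remark}
The form in (2) is the Hopf pairing of~\cite{B1}, rescaled so that each
$\theta_\iota$ has norm $1$. This is possible because monomials with different
multisets of letters are orthogonal, and the norms of the $b_\iota$ are nonzero.
The latter fact follows from the standing assumption that the original
generators $F_\iota$ have norms in $1+q\NN[\![q]\!]$. Indeed, at $q=0$ the Gram
matrix of the monomials $F_{i,c}$, $c\in\cC_i$, is the identity if
$\omega_i\geq2$, and that of the complete symmetric functions if $\omega_i=1$.
The rescaling does not affect the operators and lattices defined below.
\end{remark}

A family $(u_s)$ of homogeneous vectors is \emph{almost orthonormal} if
$\{u_s,u_{s'}\}\in\delta_{ss'}+q\A$. For $u=\sum a_su_s$, the valuation of
$\{u,u\}$ is then twice the least valuation of the $a_s$, and its leading
coefficient is positive. So the family is free, the form is anisotropic on its
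span, and its $\A$-span consists of the $u$ in its span with $\{u,u\}\in\A$. In
particular, all almost orthonormal bases of a space generate the same lattice.
We write $\equiv$ for congruence modulo $q$ times the lattice at hand.

\subsection{Kashiwara operators}

Let $U_i$ be the subalgebra generated by the $\theta_{i,l}$. Denote by $U_+$ and
$U_{i,+}$ the parts of positive degree. For $c\in\cC_i$, put
\[
\theta_c=\theta_i^{(c)},\qquad
\theta_c=\prod_l\frac{\theta_{i,l}^{m_l}}{\sqrt{m_l!}},\qquad
\theta_c=\theta_{i,c_1}\cdots\theta_{i,c_r},
\]
according as $\omega_i=0$, $\omega_i=1$ or $\omega_i\geq2$. Here $m_l$ is the
multiplicity of $l$ in $c$. These elements form an almost orthonormal basis of
$U_i$. Indeed, in the first case
$\partial_i\theta_i^{(a)}=\partial_i^*\theta_i^{(a)}=q^{1-a}\theta_i^{(a-1)}$
and $q^{1-a}/[a]\equiv1$. In the second, the $\partial_{i,l}$ are the usual
partial derivatives. In the third, modulo $q$, $\partial_{i,l}$ deletes an
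initial letter $\theta_{i,l}$ and kills the other words.

Put $K_i=\bigcap_l\ker\partial_{i,l}$ and
$K_i^*=\bigcap_l\ker\partial_{i,l}^*$. These subalgebras are orthogonal to
$U_{i,+}U$ and $UU_{i,+}$ respectively. For homogeneous $z\in K_i$ and
$\iota=(i,l)$, property (1) gives
\begin{equation}\label{comm}
z\theta_\iota-q^{-(\iota,|z|)}\theta_\iota z\in K_i .
\end{equation}

\begin{lemma}\label{string}
Every $u\in U$ is uniquely a sum $\sum_{c\in\cC_i}\theta_cz_c$ with
$z_c\in K_i$. The $z_c$ belong to any left $U_i$-submodule that contains $u$ and
is stable under the $\partial_{i,l}$. For $a,a'\in U_i$ and $z,z'\in K_i$, we
have $\{az,a'z'\}=\{a,a'\}\{z,z'\}$.
\end{lemma}

\begin{proof}
By~\eqref{comm}, $U_iK_i$ is stable under right multiplication by the
$\theta_{i,l}$. The other generators lie in $K_i$. So $U_iK_i=U$. Let
$\partial_a$ be the polynomial in the $\partial_{i,l}$ adjoint to left
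multiplication by $a$. Then $\partial_a(a'z')=\partial_a(a')z'$, and the constant
term of $\partial_a(a')$ is $\{a,a'\}$. This gives the product formula. If $|c|$
is maximal with $z_c\neq0$, and $a$ is the vector dual to $\theta_c$, then
$z_c=\partial_au$. The other claims follow by descending induction.
\end{proof}

\begin{definition}
For $z\in K_i$, put $\tf_{i,l}(\theta_cz)=\theta_{lc}z$. Put
$\te_{i,l}(\theta_cz)=\theta_{c'}z$ if $c=lc'$, and $0$ if there is no such $c'$.
Let $\cL(\infty)$ be the $\A$-span of the vectors
$\tf_{\iota_1}\cdots\tf_{\iota_r}1$, and $\mathcal B(\infty)$ the set of their
classes modulo $q\cL(\infty)$.
\end{definition}

These are the operators of~\cite{B2}, the square roots being absorbed in
$\theta_c$. Symmetrically, put $\tf^*_{i,l}(z\theta_c)=z\theta_{cl}$ for
$z\in K_i^*$. Let $\pi_i:U\to K_i$ and $\pi_i^*:U\to K_i^*$ be the projections
along $U_{i,+}U$ and $UU_{i,+}$. The next statement is the algebraic twin
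of~\ref{geomstring}.

\begin{proposition}\label{algstring}
Keep the notations~\ref{cases}. Let $z\in K_i\cap K_j^*$ have degree $\gamma$,
with $\{z,z\}\equiv1$. For $(c,d)\in\cC_i\times\cC_j$ put
\[
x_{c,d}=\theta_c\,\pi_i(z\theta_d),\qquad y_{c,d}=\pi_j^*(\theta_cz)\,\theta_d .
\]
Then $(x_s)_{s\in\cP}$ and $(y_s)_{s\in\cP^*}$ are almost orthonormal bases of
$U_izU_j$, the other $x_s$ and $y_s$ vanish, and $x_s\equiv y_{\sigma(s)}$. If
$z'\in K_i\cap K_j^*$ is orthogonal to $z$, then $U_iz'U_j$ is orthogonal to
$U_izU_j$.
\end{proposition}

\begin{proof}
The space $U_izU_j$ is stable under the $\partial_{i,l}$ and
$\partial^*_{j,l}$, and is orthogonal to $z'$. The last claim follows by
adjunction.

(a) Put $w_{c,d}=\theta_cz\theta_d$. If $i\neq j$, then $z\theta_d\in K_i$ and
$\theta_cz\in K_j^*$. So $x_s=w_s=y_s$, and we apply the product formula on both
sides.

Let $i=j$ be imaginary, so that $(i,\gamma)<0$. The $\A$-span of the $\theta_c$
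is a ring, stable under the $\partial_{i,l}$ and $\partial^*_{i,l}$. Let
$\mathcal W$ be the $\A$-span of the $w_s$. For $a,b$ in this ring, (1) gives
\[
\partial_{i,l}(azb)\equiv\partial_{i,l}(a)zb,\qquad
\partial^*_{i,l}(azb)\equiv az\,\partial^*_{i,l}(b)\pmod{q\mathcal W}.
\]
By adjunction
$\{w_{c,d},w_{c',d'}\}\equiv\{\theta_c,\theta_{c'}\}\{\theta_d,\theta_{d'}\}$,
so $(w_s)$ is almost orthonormal. By~\ref{string}, $z\theta_d-\pi_i(z\theta_d)$
is the orthogonal projection of $w_{\vide,d}$ on the span of the $w_{c,d'}$ with
$c\neq\vide$. It therefore lies in $q\mathcal W$. Hence $x_s\equiv w_s$, and
symmetrically $y_s\equiv w_s$.

(b) By (3), $z$ commutes with $U_i$, and $x_{c,\vide}=\theta_cz=y_{\vide,c}$.

(c) Drop the index $i$ and put $z_b=\pi(z\theta^{(b)})$. Since $\ker\pi$ is a
right ideal, \eqref{comm} gives
\begin{equation}\label{rec}
[b+1]z_{b+1}=z_b\theta-q^{n-2b}\theta z_b .
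\end{equation}
Applying $\partial^*$, we find inductively $\partial^*z_b=k_bz_{b-1}$, where
$[b+1]k_{b+1}=1-q^{2n-4b}+q^{-2}[b]k_b$. The solution is
\[
k_b=q^{1-b}(1-q^{2(n-b+1)})\qquad(b\geq1).
\]
By (3), $\theta_\kappa\theta^b\in\theta^{b+(i,\kappa)}U$ for $\kappa\neq i$ and
large $b$. So $z_b=0$ for large $b$. As $k_b\neq0$ for $b>n+1$, it follows that
$z_b=0$ for all $b>n$. For $1\leq b\leq n$, \eqref{rec} gives
$\{z_b,z_b\}=(k_b/[b])\{z_{b-1},z_{b-1}\}\equiv1$. Thus the
$x_{a,b}=\theta^{(a)}z_b$ with $b\leq n$ are almost orthonormal. They span
$U_izU_i$ by~\eqref{rec}. The claims on the $y_s$ are symmetric.

We prove $x_{a,b}\equiv y_{a-t,b+t}$ by induction on $a+b$. Modulo $q$ we are
comparing two orthonormal bases of a Euclidean space. So it is enough to show
that the coefficient of $y_{a-t,b+t}$ in $x_{a,b}$ is $\equiv1$. If $b+t=0$, it
equals $1$ because $\pi^*x_{a,0}=y_{a,0}$. Let $b+t>0$. We have
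$\partial^*y_{a',b'}=q^{1-b'}y_{a',b'-1}$, where terms with a negative index are
zero. So the coefficient in question is that of $y_{a-t,b+t-1}$ in
\[
q^{b+t-1}\partial^*x_{a,b}=q^t(1-q^{2(n-b+1)})\,x_{a,b-1}+q^{t+n-a-b}\,x_{a-1,b}.
\]
By induction, this vector is congruent to $y_{a,b-1}$ if $a+b<n$, to
$y_{a,b-1}+y_{a-1,b}$ if $a+b=n$, and to $y_{a-t,b+t-1}$ if $a+b>n$.
\end{proof}

\subsection{The crystal $\mathcal B(\infty)$}

\begin{notations}
Suppose that a vector $z=z_Y^{ij}$ as in~\ref{algstring} has been attached to
$Y\in B_{ij}$. If $Z$ has core $Y$ and left pair $s$, put $x_Z^{ij}=x_s$ and
$y_Z^{ij}=y_{\sigma(s)}$. By~\ref{geomstring} and the definitions, for
$\iota=(i,l)$ and $\kappa=(j,l')$ we have the exact equalities
\begin{equation}\label{exact}
\tf_\iota x_Z^{ij}=x^{ij}_{\tf_\iota Z},\qquad
\te_\iota x_Z^{ij}=x^{ij}_{\te_\iota Z},\qquad
\tf^*_\kappa y_Z^{ij}=y^{ij}_{\tf^*_\kappa Z}.
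\end{equation}
A vector indexed by $\te_\iota Z=0$ is understood to be zero.
\end{notations}

\begin{proposition}\label{induction}
There is an almost orthonormal basis $(u_Z)_{Z\in B}$ of $U$, with $u_Z$ of
degree $|Z|$, and there is for each $(i,j)$ an orthogonal basis
$(z_Y^{ij})_{Y\in B_{ij}}$ of $K_i\cap K_j^*$, such that
$x_Z^{ij}\equiv y_Z^{ij}\equiv u_Z$ for all $Z,i,j$.
\end{proposition}

\begin{proof}
In degree $0$ take all vectors equal to $1$. Let $\nu\neq0$, and assume that the
construction is done in all degrees $\nu'<\nu$, with lattices $\cL[\nu']$.

\emph{The lattice.} Fix $(i,j)$. If $Z\in B(\nu)\setminus B_{ij}$, its core has
smaller degree, so $x_Z^{ij}$ and $y_Z^{ij}$ are already defined. The spaces
$U_iz_Y^{ij}U_j$ with $|Y|<\nu$ are pairwise orthogonal, and their sum contains
every $U[\nu']$ with $\nu'<\nu$. By~\ref{geomstring} and~\ref{algstring}, the
$x_Z^{ij}$ and the $y_Z^{ij}$ are therefore two almost orthonormal bases of
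\[
N^{ij}=(U_{i,+}U+UU_{j,+})[\nu].
\]
They generate the same lattice $\cL^{ij}$ and are congruent modulo $q\cL^{ij}$.
Put $\cL[\nu]=\sum_{i,j}\cL^{ij}$. This finitely generated $\A$-module spans
$U[\nu]$.

\emph{The candidates.} Let $Z\in B(\nu)$. For each $i$ with
$\eps_i(Z)\neq\vide$, write $Z=\tf_\iota X$ with $\iota=(i,l)$, and put
$u_Z^i=\tf_\iota u_X$. For any $j$, the vectors $x^{ij}$ of degree $\nu-\iota$
form a basis of $\cL[\nu-\iota]$, which $\tf_\iota$ maps into $\cL^{ij}$
by~\eqref{exact}. Since $u_X\equiv x_X^{ij}$, we get
\[
u_Z^i\equiv x_Z^{ij}\pmod{q\cL^{ij}}\qquad\text{for every }j.
\]
In the same way, for each $j$ with $\eps_j^*(Z)\neq\vide$, a right operator
gives a vector $w_Z^j$ such that
\[
w_Z^j\equiv y_Z^{ij}\equiv x_Z^{ij}\pmod{q\cL^{ij}}\qquad\text{for every }i.
\]
Consequently, whenever the terms are defined,
\begin{equation}\label{cross}
u_Z^i-w_Z^j\in q\cL[\nu],\qquad\{u_Z^i,w_{Z'}^j\}\in\delta_{ZZ'}+q\A .
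\end{equation}

\emph{The basis.} By~\eqref{descents}, each $Z$ has at least one candidate
$u_Z^i$ and one candidate $w_Z^j$. Choose one of each, and call them $u_Z$ and
$w_Z$. By~\eqref{cross}, all candidates for $Z$ have the same class modulo
$q\cL[\nu]$. This is also the class of every $x_Z^{ij}$ with $Z\notin B_{ij}$,
since then $u_Z^i$ or $w_Z^j$ is defined. By Nakayama's lemma, each of the
families $(u_Z)$ and $(w_Z)$ generates $\cL[\nu]$. Now~\eqref{cross} shows that
the form is $\A$-valued on $\cL[\nu]$, and then that
$\{u_Z,u_{Z'}\}\equiv\{u_Z,w_{Z'}\}\equiv\delta_{ZZ'}$. So $(u_Z)$ is an almost
orthonormal basis of $U[\nu]$.

\emph{The new cores.} Fix $(i,j)$. Apply the Gram--Schmidt process, without
normalizing, to the $x_Z^{ij}$ for $Z\in B(\nu)\setminus B_{ij}$, followed by the
$u_Y$ for $Y\in B(\nu)\cap B_{ij}$. This basis is almost orthonormal, so nothing
changes modulo $q$. We obtain an orthogonal basis $z_Y^{ij}\equiv u_Y$ of the
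orthogonal complement of $N^{ij}$, which is $(K_i\cap K_j^*)[\nu]$ by
adjunction. As $x_Y^{ij}=y_Y^{ij}=z_Y^{ij}$, the induction is complete.
\end{proof}

\begin{theorem}\label{main}
The Kashiwara operators preserve $\cL(\infty)$ and
$\mathcal B(\infty)\sqcup\{0\}$, and $\mathcal B(\infty)$ is a basis of
$\cL(\infty)/q\cL(\infty)$. The map $Z\mapsto u_Z$ induces an isomorphism of
crystals
\[
\Irr\Lambda\simeq\mathcal B(\infty).
\]
Moreover $|\Irr\Lambda(\nu)|=\dim U[\nu]$.
\end{theorem}

\begin{proof}
Let $\cL=\bigoplus\A u_Z$. By~\ref{induction} and~\eqref{exact}, the operators
preserve $\cL$, with $\tf_\iota u_Z\equiv u_{\tf_\iota Z}$ and
$\te_\iota u_Z\equiv u_{\te_\iota Z}$. By~\eqref{descents}, every $Z$ is obtained
from the point $\Lambda(0)$ by operators $\tf_\iota$. So the classes of the
$\tf_{\iota_1}\cdots\tf_{\iota_r}1$ in $\cL/q\cL$ are exactly those of the
$u_Z$, and $\cL(\infty)=\cL$ by Nakayama's lemma. The bijection preserves
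weights. It preserves $\eps_i$, which on both sides records a longest word in
the $\te_{i,l}$ not killing the element.
\end{proof}

\subsection{Semicanonical basis}

Let $\mathcal M_\circ(\nu)$ be the $\mathbb Q$-span of the functions $1_a$ on
$\Lambda(\nu)$, where $1_a(M)$ is the Euler characteristic of the variety of
flags adapted to $M$ with given steps $a=(a_ki_k)$. For this application only,
we use one more result of~\cite{B1}: the specialization $U^+_{v=1}$, which has
the graded dimension of $U$, maps onto the convolution algebra
$\mathcal M_\circ$ by the morphism $\Phi:E_{i,l}\mapsto1_{(li)}$.

\begin{corollary}
$\Phi$ is an isomorphism, and $\mathcal M_\circ$ has a unique basis
$(f_Z)_{Z\in B}$ such that $f_Z$ has generic value $\delta_{ZZ'}$ on $Z'$.
\end{corollary}

\begin{proof}
Let $(i_k)$ run cyclically through $I$, each vertex being repeated $\sum\nu_i$
times in a row. Let $a(Z)$ be the steps of the canonical filtration of a generic
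$M\in Z\in B(\nu)$. They list $\eps_i(Z),\eps_{i'}(\rho_iZ),\dots$ for the
successive vertices $i,i',\dots$, so they determine $Z$. By~\eqref{RW},
$1_{a(Z)}$ has generic value $1$ on $Z$, and generic value $0$ on $Z'$ unless
$a(Z)\leq a(Z')$ lexicographically. So taking generic values maps
$\mathcal M_\circ(\nu)$ onto $\mathbb Q^{B(\nu)}$. By the dimension formula
in~\ref{main}, this map and $\Phi$ are both bijective.
\end{proof}

\subsection{The crystals $\mathcal B(\lambda)$}

After rescaling the primitive raising operators, the simple module $V(\lambda)$
is characterized as follows. It is an $\NN I$-graded $U$-module generated by a
vector $v_\lambda\neq0$ of degree $0$. It carries operators $a_\iota$ of degree
$-\iota$ whose common kernel is the line of $v_\lambda$, and in degree $\nu$
\begin{equation}\label{double}
a_\iota\theta_\kappa-\theta_\kappa a_\iota
=\delta_{\iota\kappa}\big(q^{-(\iota,\lambda-\nu)}-q^{(\iota,\lambda-\nu)}\big).
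\end{equation}
The Kashiwara operators are given by the same formulas as on $U$, applied to
decompositions $\sum\theta_cz_c$ in which the $z_c$ are homogeneous and killed by
all $a_{i,l}$, and zero terms are omitted. We check below that these
decompositions exist and are unique. The vectors
$\tf_{\iota_1}\cdots\tf_{\iota_r}v_\lambda$ span $\cL(\lambda)$ over $\A$, and
their nonzero classes modulo $q\cL(\lambda)$ form $\mathcal B(\lambda)$.

Apply~\ref{induction} to $\hat Q$. The space $\hat U^1=U\theta_\infty U$ has the
almost orthonormal basis $(u_Z)_{Z\in\hat B^1}$. Let
$V=\hat U^1\cap\bigcap_{j\in I}\hat K_j^*$. It is the orthogonal complement of
the left $U$-submodule $\hat U^1U_+$. So the orthogonal projection
$\pr:\hat U^1\to V$ makes $V$ a $U$-module, by $u\cdot w=\pr(uw)$. It is
generated by $\theta_\infty$.

\begin{lemma}
$V\simeq V(\lambda)$, and on each graded piece $a_\iota$ is a nonzero multiple
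of $\partial_\iota$.
\end{lemma}

\begin{proof}
The $\partial_\iota$ commute with the $\partial_\kappa^*$, as their adjoints do,
so they preserve $V$. A vector killed by all of them is orthogonal to
$U_+\cdot V$, hence is a multiple of $\theta_\infty$. Let $w\in V$ have degree
$\nu+\infty$. Then
\begin{equation}\label{action}
\theta_\kappa\cdot w=\theta_\kappa w-q^{(\kappa,\lambda-\nu)}w\theta_\kappa ,
\end{equation}
because the right side is killed by every $\partial_\iota^*$,
$\iota\in I_\infty$. Applying $\partial_\iota$ gives
\[
\partial_\iota(\theta_\kappa\cdot w)
=q^{-(\iota,\kappa)}\theta_\kappa\cdot\partial_\iota w
+\delta_{\iota\kappa}\big(1-q^{2(\iota,\lambda-\nu)}\big)w .
\]
So the operators
$a_\iota w=q^{-(\iota,\lambda-\nu+\iota)}\partial_\iota w$
satisfy~\eqref{double}.
\end{proof}

\begin{theorem}\label{mainlambda}
The Kashiwara operators on $V(\lambda)$ are well defined. They preserve
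$\cL(\lambda)$ and $\mathcal B(\lambda)\sqcup\{0\}$, and $\mathcal B(\lambda)$
is a basis of $\cL(\lambda)/q\cL(\lambda)$. The map $Z\mapsto\pr u_Z$ induces an
isomorphism of crystals
\[
\Irr\mathfrak L(\lambda)\simeq\mathcal B(\lambda).
\]
\end{theorem}

\begin{proof}
Let $\cL^\lambda=\sum_{Z\in\hat B^1}\A\pr u_Z$. If $\eps_j^*(Z)\neq\vide$ for
some $j\in I$, then $\pr y_Z^{jj}=0$, so $\pr u_Z\in q\cL^\lambda$. By Nakayama's
lemma the $\pr u_Z$ with $Z\in B^\lambda$ generate $\cL^\lambda$. Hence
$\ch V\leq\ch B^\lambda$ coefficientwise. On the other hand
$\hat U^1=V\oplus\hat U^1U_+$ implies $\hat U^1=VU$. With~\ref{framing}
and~\ref{main} this gives
\[
\ch B^\lambda\cdot\ch U=\ch\hat U^1\leq\ch V\cdot\ch U .
\]
So $\ch V=\ch B^\lambda$, and $(\pr u_Z)_{Z\in B^\lambda}$ is an $\A$-basis of
$\cL^\lambda$.

Fix $i\in I$ and work with the pair $(i,i)$, which we omit from the notation.
Let $Y\in\hat B_{ii}\cap\hat B^1$. By~\eqref{action}, $z_Y$ is orthogonal to each
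$\theta_{i,l}\cdot V$, so $\pr z_Y\in V\cap\hat K_i$. For $c\in\cC_i$ we claim
that
\begin{equation}\label{project}
\theta_c\cdot\pr z_Y=\pr y_{c\cdot Y}.
\end{equation}
The left side is $\pr(\theta_cz_Y)=\pr y_{c,\vide}$, and the right side is
$\pr y_{\sigma(c,\vide)}$. If $(c,\vide)\in\cP^*$, then $\sigma$ fixes it.
Otherwise $y_{c,\vide}=0$ and the second entry of $\sigma(c,\vide)$ is not
$\vide$, so both sides vanish.

Every $Z\in B^\lambda$ has the form $c\cdot Y$, since $\rho_i^*Z=Z$, and the
$\pr y_Z$ for $Z\in B^\lambda$ form a basis of $\cL^\lambda$. So the required
decompositions exist. For uniqueness, choose a homogeneous orthogonal basis of
$V\cap\hat K_i$ with norms $\equiv1$. By~\ref{induction}, each of its vectors $z$
has the degree of a core, and $\theta_c\cdot z=\pi_i^*(\theta_cz)$
by~\eqref{action}. By~\ref{algstring}, the nonzero vectors $\theta_c\cdot z$ are
linearly independent, and whether $\theta_c\cdot z$ vanishes depends only on $c$
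and $|z|$. This proves uniqueness.

For $Z\in B^\lambda$ and $\iota=(i,l)$, \eqref{project} now gives
\[
\tf_\iota\pr y_Z=\pr y_{\tf_\iota Z},\qquad
\te_\iota\pr y_Z=\pr y_{\te_\iota Z}.
\]
So the operators preserve $\cL^\lambda$, and modulo $q$ they act on its basis as
in~\ref{framing}. If $\te_\iota Z\neq0$, then
$\tf_\iota\pr y_{\te_\iota Z}=\pr y_Z\notin q\cL^\lambda$, so
$\te_\iota Z\in B^\lambda$. Also, if $(M,f)$ is a stable pair with $M\neq0$, then
$\fI_iM\neq M$ for some $i\in I$. Hence every element of $B^\lambda$ is reached,
within $B^\lambda$, by applying operators $\tf_\iota$ to the element of degree
$\infty$, whose vector is $\theta_\infty=v_\lambda$. We conclude as
in~\ref{main}.
\end{proof}

\end{document}
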